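# Superabsorbing states and a first-order transition in the Lipowski model on the Bethe lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurtado and Muñoz gave numerical evidence that superabsorbing sites take Lipowski's random-bond model out of the directed percolation class. We prove such a departure for the original rule, with uniformly distributed bonds, on every Bethe lattice of large coordination number $z$. The transition is discontinuous, its jump stays bounded away from zero as $z\to\infty$, and it lies at a distance of order $\sqrt z$ below $r=z/2$. No finite frozen cluster exists there. The discontinuity comes from a sum rule which, on any symmetric lattice, makes deep superabsorbing sites incompatible with dilute activity. The asymptotic exponents of the square lattice are not determined here.

## I. Introduction

Continuous transitions into an absorbing phase are expected to belong to the directed percolation (DP) class unless an additional symmetry or conservation law intervenes [1]. The expectation extends to systems with infinitely many absorbing states [2]. On the Bethe lattice, DP means a continuous transition with $\beta=1$, and for the contact process this is a theorem [3].

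Lipowski's model [4] is an apparent exception [5]. On the square lattice Hurtado and Muñoz [6] measured $\beta=0.40(2)$, against the DP value $0.583$. They attributed the difference to *superabsorbing sites*, which lie so far below threshold that a single neighbor cannot activate them. They predicted first-order transitions when such sites form completely frozen clusters, and anomalous scaling when the clusters are only almost frozen. The first mechanism is seen in a multiplicative variant of the model [7]. For the original rule we know of no proof of the order of the transition on any lattice.

We give such a proof for Bethe lattices of large coordination number. The closest rigorous results concern threshold contact processes on trees and random graphs [8,9]. From Ref. [9] we take the strategy of excluding small densities by means of the expansion of the graph. Those processes are monotone, and their rules require at least two active neighbors. Lipowski's model is not monotone, it has a memory in its bonds, and one neighbor suffices to activate a site close to threshold. Both the need for cooperation and the existence of an active phase therefore require different arguments.

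## II. The model

Consider an infinite lattice of coordination number $z$ which is *symmetric*: any ordered pair of neighbors can be mapped onto any other. The hypercubic, honeycomb and Bethe lattices are examples. Each bond carries a variable $w_{xy}$. Initially these are independent and uniform on $[0,1]$. Given $r\in[0,z]$, put

$$
u_{xy}=w_{xy}-\tfrac12,\qquad h=\tfrac z2-r,\qquad Y_x=\sum_{y\sim x}w_{xy}-r=h+\sum_{y\sim x}u_{xy}.
$$

Site $x$ is active if $Y_x>0$, and $a_x$ is the indicator of this event. Each site has a Poisson clock of rate one. If it rings while the site is active, the site *fires*: its $z$ bonds receive fresh independent uniform values. This is the sequential rule of Refs. [4,6] in continuous time.

We draw the clocks, and the values offered at each ring, in advance. The state of a bond at a finite time depends on finitely many of these data, so the process is well defined. We denote its generator by $\mathcal L$.

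The density of active sites is $\rho(t)=\langle a_x\rangle$, and the mean number of firings per site is

$$
R(T)=\int_0^T\rho(t)\,dt .
$$

We call the system *absorbed* if $R(\infty)<\infty$. Then $\rho(t)\to0$, because $|\dot\rho|\le z+1$.

Let $S$ be a sum of $z$ independent variables uniform on $[-\frac12,\frac12]$. Just after firing, a site has $Y=S+h$. Its mean depth below threshold is

$$
D=\langle (S+h)^-\rangle,\qquad\text{so that}\qquad \langle (S+h)^+\rangle=h+D .
$$

A site with $Y<-1$ is superabsorbing in every direction. All other outcomes contribute at most $1$ to $D$, so a large $D$ is due to superabsorbing sites.

## III. Model analysis

The main result is the following.

**Theorem 1.** There are positive constants $c,A,\rho_0,z_0$ such that, on every Bethe lattice with $z\ge z_0$:

(i) If $r\ge z/2-c\sqrt z$, the system is absorbed.

(ii) If $r\le z/2-A\sqrt z$, then $\int_{t_0}^{t_0+180}\rho\,dt\ge\frac12$ for all $t_0\ge0$.

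(iii) For every $r$, either the system is absorbed or

$$
\liminf_{T\to\infty}\frac1{R(T)}\int_0^T\rho^2\,dt\ \ge\ \rho_0 .
$$

Thus the order parameter $\rho^*(r)=\limsup_{t\to\infty}\rho(t)$ takes no value in $(0,\rho_0)$. It is discontinuous at $r_c=\sup\{r:\rho^*(r)>0\}$, and

$$
z/2-A\sqrt z\le r_c\le z/2-c\sqrt z .
$$

A critical decay $\rho\sim t^{-\theta}$ with $0<\theta\le1$, which includes the mean-field DP law, is impossible at every $r$. We assume neither that $\rho(t)$ converges nor that the active range of $r$ is an interval. The discontinuity occurs at each boundary point of that range.

Parts (i) and (iii) rest on a statement valid for all symmetric lattices. Let $n=\sum_{y\sim x}a_y$ be the number of active neighbors of $x$.

**Theorem 2.** There are absolute constants $c,c'>0$ such that, on every symmetric lattice:

(a) If $h\le c\sqrt z$, the system is absorbed.

(b) If the system is not absorbed, then

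$$
\liminf_{T\to\infty}\frac1{R(T)}\int_0^T\langle n^2\rangle\,dt\ \ge\ c'D^4 .
$$

### A. A sum rule

Fresh values of $u$ have mean zero, so $\frac d{dt}\langle u_{xy}\rangle=-\langle(a_x+a_y)u_{xy}\rangle$. Summing over $y$ and exchanging the two ends of the bond gives

$$
\frac12\frac d{dt}\langle Y\rangle=-\langle Y^+\rangle+h\rho . \tag{1}
$$

In a steady state, then, active sites exceed the threshold by exactly $h$ on average. But a firing creates a mean excess $h+D$. The neighbors must remove the surplus before the site fires again, and we shall show that a few neighbors cannot do so.

Fix $\lambda\ge1$ and attach a flag $b_x\in\{0,1\}$ to each site, initially $0$. At a ring of $x$, the flag becomes $1$ if $x$ fires and remains active, and $0$ otherwise. An independent clock of rate $\lambda-1$ also resets it to $0$. Flags do not affect the dynamics. Define

$$
G=\langle b_xY_x\rangle,\qquad M=\sum_{y\sim x}b_yu_{xy},\qquad m=\sum_{y\sim x}b_y .
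$$

The clocks of $x$ contribute $-\lambda G+(h+D)\rho$ to $\dot G$. Firings of neighbors contribute $-\sum_y\langle b_xa_yu_{xy}\rangle$, which equals $-\langle a_xM\rangle$ by symmetry. Since $G\le\langle Y^+\rangle$, Eq. (1) gives

$$
\frac d{dt}\Big[\frac\lambda2\langle Y\rangle-G\Big]\le-\big[D-(\lambda-1)h\big]\rho+\langle a_xM\rangle .
$$

We have $G(0)=0$, $|G|\le z$ and $\langle Y(0)\rangle-\langle Y(T)\rangle\le z/2$. Hence

$$
\big[D-(\lambda-1)h\big]R(T)\le 2\lambda z+\int_0^T\langle a_xM\rangle\,dt . \tag{2}
$$

### B. Superabsorbing states exclude dilute activity

We now prove Theorem 2 by bounding $M$. Time integrals run over $[0,T]$, and $R=R(T)$. The variable $M$ starts at zero and changes in three ways.

1. At a ring of a neighbor $y$, the term $b_yu_{xy}$ is replaced by $a_yV$. Here $V=U\mathbf 1\{S+h>0\}$, and $U$ is one summand of $S$. The jump $\delta$ satisfies $|\delta|\le1$ and $\delta^2\le(a_y+b_y)/2$.
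2. At rate $\lambda-1$, that term is erased.
3. When $x$ fires, $M$ becomes a sum of $m$ fresh variables. Its second moment is then $m/12$, and its fourth is at most $m^2/48$.

By exchangeability, $\mu=\langle V\rangle=\langle S\,\mathbf 1\{S>-h\}\rangle/z$. Therefore $|\mu|\le\langle|S|\rangle/(2z)\le1/(6\sqrt z)$.

*Proof of (a).* The three contributions give

$$
\mathcal LM^2\le2M(-\lambda M+\mu n)+\frac{n+m}2+\frac{(\lambda-1)m}4+\frac m{12}\le-\lambda M^2+n+\lambda m ,
$$

where we used $2|\mu nM|\le M^2+n/36$. Also $\mathcal Lm\le n-\lambda m$, so $\lambda\int\langle m\rangle\le\int\langle n\rangle=zR$. It follows that $\lambda\int\langle M^2\rangle\le2zR$. By the Cauchy–Schwarz inequality,

$$
\int\langle a_xM\rangle\le R\sqrt{2z/\lambda}.
$$

Choose $\lambda=1152$, so that the right side is $R\sqrt z/24$.

Hölder's inequality and $\langle S^4\rangle\le3\langle S^2\rangle^2$ give $\langle|S|\rangle\ge\sqrt z/6$. Thus $D\ge\sqrt z/12-h^+$, and Eq. (2) becomes

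$$
\big(\sqrt z/24-\lambda h^+\big)R\le2\lambda z .
$$

This proves (a) with $c=1/30000$. ∎

*Proof of (b).* Take $\lambda=1$ and put $k=n+m$. For $|\delta|\le1$,

$$
(M+\delta)^4-M^4\le4M^3\delta+(6M^2+4|M|+1)\delta^2 .
$$

Since $4|\mu|n\le\sqrt k$, we obtain

$$
\mathcal LM^4\le-4M^4+|M|^3\sqrt k+(6M^2+4|M|+1)\frac k2+\frac{k^2}{48}\le-M^4+Ck^2
$$

with an absolute constant $C$. The last step uses Young's inequality and $k\le k^{3/2}\le k^2$, valid because $k$ is an integer. Similarly,

$$
\mathcal Lm^2\le2m(n-m)+n+m\le n^2-m^2+n+m .
$$

As $\int\langle m\rangle\le\int\langle n\rangle\le\int\langle n^2\rangle$, this yields $\int\langle m^2\rangle\le3\int\langle n^2\rangle$. Hence $\int\langle M^4\rangle\le8C\int\langle n^2\rangle$. Hölder's inequality in Eq. (2) now gives

$$
DR\le2z+R^{3/4}\Big(8C\int\langle n^2\rangle\Big)^{1/4}.
$$

Dividing by $R\to\infty$ proves (b) with $c'=1/(8C)$. ∎

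### C. The Bethe lattice

When $D$ is of order $\sqrt z$, Theorem 2(b) requires that a finite fraction of the second neighbors of an active site be active. On a tree this cannot happen at low density.

A *factor of i.i.d.* is a field $f_x$ obtained from independent, identically distributed site labels by a rule commuting with the symmetries of the tree. We use two known properties of such fields. If $f_x$ is real with finite variance, then [10]

$$
\operatorname{Var}\sum_{y\sim x}f_y\le4(z-1)\operatorname{Var}f_x . \tag{3}
$$

If $f_x$ takes finitely many values, the mutual information of two neighbors is bounded in terms of the single-site entropy [11]:

$$
I(f_x;f_y)\le\frac2zH(f_x). \tag{4}
$$

Our process is of this kind. Give each site a uniform random rank, a clock, $z$ values for each ring and $z$ initial values. Distribute the values over its bonds according to the ranks of its neighbors. Each bond takes its initial value from its end of higher rank.

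*Proof of Theorem 1.* Part (i) is Theorem 2(a). Part (ii) is proved in Appendices I and II, which fix $A$.

For (iii), suppose first that $h\ge A\sqrt z$. Then $\int\rho^2/R\ge R/T$ by Cauchy–Schwarz, and the lower limit is at least $1/360$ by (ii).

Now let $h\le A\sqrt z$, and suppose the system is not absorbed. Equation (3) gives $\langle n^2\rangle\le z^2\rho^2+4z\rho$. By Theorem 2(b),

$$
\liminf_{T\to\infty}\frac1R\int\rho^2\ \ge\ \frac{c'D^4}{z^2}-\frac4z . \tag{5}
$$

Moreover $D/\sqrt z\ge\langle(S/\sqrt z+A)^-\rangle$, which has a positive limit by the central limit theorem. For large $z$, the right side of Eq. (5) therefore exceeds a positive constant independent of $r$ and $z$. ∎

Every finite subset of the Bethe lattice contains a site with at least $z-1$ outgoing bonds. No finite cluster can thus be frozen when $r<z-1$, and the transition occurs far below that value.

### D. Hypercubic lattices

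On $\mathbb Z^d$, finite frozen clusters require $r\ge d$. Theorem 2(a) shows that activity disappears strictly earlier in every dimension. Part (b) also restricts any continuous transition.

Put $\varepsilon=c'D^4/z^2$ and $\chi(t)=\sum_x|\operatorname{Cov}(a_0,a_x)|$. The structure factor of the activity is at most $\chi$, and its mean over the Brillouin zone is at most $\rho$. By Hoeffding's inequality, $(d^{-1}\sum_i\cos q_i)^2$ exceeds $\varepsilon/4$ on a fraction at most $2e^{-\varepsilon d/8}$ of the zone. Therefore

$$
\langle n^2\rangle/z^2\le\rho^2+\varepsilon\rho/4+2\chi e^{-\varepsilon d/8}.
$$

If $\rho(t)$ has a limit in $(0,\varepsilon/4]$, Theorem 2(b) forces

$$
\limsup_{t\to\infty}\chi/\rho\ \ge\ \tfrac14\varepsilon\,e^{\varepsilon d/8}.
$$

For $d-r=O(\sqrt d)$, a low-density active state must thus have a correlation volume exponentially large in $d$.

## IV. Summary

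On Bethe lattices of large coordination number, the Lipowski model with uniform bonds has a first-order transition and is not in the DP class. The lower bound (5) on the jump is controlled by the depth of the superabsorbing sites, the cause proposed in Ref. [6]. This adds a case to the classification suggested there: superabsorbing sites can produce a discontinuity without any finite frozen cluster.

Two questions remain open.

(1) Our $z_0$ is very large and has not been optimized. The smallest coordination number with a discontinuous transition is unknown.

(2) Equations (3) and (4) fail on Euclidean lattices, where activity can form compact islands. We have not determined the order of the transition there, and the square-lattice exponents of Ref. [6] are neither confirmed nor refuted.

## APPENDIX I

Here we estimate the probability that a site stays silent for a long time. The difficulty is that its bonds are biased, since a neighbor is more likely to redraw a large value. But a neighbor needs to know a particular bond only when it is within distance $1$ of threshold. We exploit this through a cavity construction and the standard principle of deferred decisions.

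In both appendices,

$$
\tau=4\ln z,\qquad A=5K+6,\qquad h\ge A\sqrt z .
$$

The constant $K\ge1$ is chosen in Appendix II, and $z$ is large in terms of $K$. States at ring times are evaluated just before the ring.

Fix a site $x$ and times $s<t'$. The *cavity run* follows the true process up to $s$ and then ignores the rings of $x$ up to $t'$. There are two types.

- In type I, all bonds of $x$ receive fresh values at $s$ (the initial values if $s=0$). We put $\ell=t'-s$.
- In type II, they do not. We put $\ell=t'-s-\tau$, assumed nonnegative.

A *token* is a value placed on a bond $xy$ during the run, including the values placed at $s$ in type I. Its *life* lasts until $y$ next fires, or until $t'$. It is *read* if, during its life, $y$ has a ring with $|Y_y-u_{xy}|\le\frac12$. The ring that ends its life is included. Such a ring has $|Y_y|\le1$.

Let $\mathcal H(v)$ be the set of tokens present at time $v$ which are never read and whose lives last at most $\tau$. Call $v$ *regular* if $|\mathcal H(v)|\ge z-9K\sqrt z$ and the lives of these tokens sum to at most $100z$. Let $F$ be the event that every ring of $x$ in $(t'-\ell,t')$ occurs at a regular time and finds $Y_x\le0$ in the cavity run.

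**Lemma 1.** There is an absolute constant $C_0$, independent of $K$, such that for each fixed $v\in(s,t']$,

$$
P(F)\le2e^{-\ell/4}, \tag{6}
$$

$$
P\big(F,\ v\text{ regular},\ |Y_x(v)|\le1\big)\le C_0z^{-1/2}e^{-\ell/4}. \tag{7}
$$

*Proof.* Condition on all clocks and on all values except those offered to the bonds of $x$ during the run. Go through the rings of the neighbors of $x$ in chronological order. At a ring of $y$, the quantity $Y_y-u_{xy}$ is determined by the earlier decisions. If its modulus exceeds $\frac12$, the decision of $y$ does not depend on the token. Otherwise we reveal the token.

This procedure determines all firing times, lives and sets $\mathcal H(v)$. Given its outcome, the unread tokens are still independent and uniform. We work with this conditional law.

Take $\lfloor\ell/2\rfloor$ unit intervals in $(t'-\ell,t')$, separated by unit gaps. Select the first ring of $x$ in each interval that contains one, and call these times $t_1,\dots,t_j$. We may assume that all are regular. Write $U_\nu$ for the centered value of token $\nu$, and set

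$$
Z=\sum_{l=1}^j\sum_{\nu\in\mathcal H(t_l)}U_\nu=\sum_\nu N_\nu U_\nu .
$$

The multiplicity $N_\nu$ is at most one plus the life of $\nu$. Hence $N_\nu\le1+\tau$, and

$$
\sum_\nu N_\nu^2=\sum_l\sum_{\nu\in\mathcal H(t_l)}N_\nu\le101zj .
$$

Bonds not represented in $\mathcal H(t_l)$ contribute at least $-\frac92K\sqrt z$ to $Y_x(t_l)$. So $F$ implies $Z\le-6j\sqrt z$. Using $\langle e^{\theta U}\rangle\le e^{\theta^2/24}$, its conditional probability is at most

$$
\big\langle e^{-Z/\sqrt z-6j}\big\rangle\le e^{101j/24-6j}\le e^{-j}. \tag{8}
$$

The number $j$ is binomial, and

$$
\langle e^{-j}\rangle=(2e^{-1}-e^{-2})^{\lfloor\ell/2\rfloor}\le2e^{-\ell/4}.
$$

This proves Eq. (6).

For Eq. (7), insert the indicator of $|Y_x(v)|\le1$ in the average (8). This multiplies it by the probability of that event under the law tilted by $e^{-Z/\sqrt z}$. Under this law the unread tokens remain independent. Their densities are at most $2$, because $N_\nu/\sqrt z\le1$. At a regular time, $Y_x(v)$ contains at least $z/2$ of them.

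By the Kolmogorov–Rogozin inequality [12], a sum of $N$ independent variables with densities at most $2$ falls in any interval of length $2$ with probability at most $C_1/\sqrt N$, with $C_1$ absolute. This supplies the factor $z^{-1/2}$. ∎

## APPENDIX II

We prove Theorem 1(ii) by induction on a time horizon $t$.

The firings of a site $y$ cut $(0,t]$ into *spells* $(s,s']$. A ring of $y$ is *close* if $|Y_y|\le1$. For real $i\in[0,t]$, let $J_i=[i,i+1]$, and let $L_y(i)$ be the greatest length of a spell meeting $J_i$. Call $y$ *exceptional at $i$* if $L_y(i)>\tau$ or if one of those spells contains a close ring.

Fix $K=40C_0+1$. The induction hypothesis is that, for all $i\in[0,t]$,

$$
P(y\text{ exceptional at }i)\le K/\sqrt z,\qquad\langle\min(L_y(i),\tau)\rangle\le99 . \tag{9}
$$

It holds at $t=1/z$, since a site can then be exceptional only if its clock has rung. Assume it at horizon $t$.

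**Step 1: the neighborhood of a site.** Call $x$ *well placed at $i$* if at most $9K\sqrt z$ of its neighbors are exceptional at $i$ and

$$
\sum_{y\sim x}\min(L_y(i),\tau)\le100z .
$$

By Eq. (3) and Chebyshev's inequality, the second condition fails with probability at most $4\tau^2/z$.

Let $E$ be the set of exceptional sites, with density $\kappa\le K/\sqrt z$. Let $B$ be the set of sites violating the first condition, with density $\alpha$. For neighbors $x,y$,

$$
p=P(x\in B,\ y\in E)\ge9K\alpha/\sqrt z\ge9\alpha\kappa .
$$

Apply Eq. (4) to the field $f=(\mathbf 1_B,\mathbf 1_E)$. Keeping only the event just written in the relative entropy gives

$$
I(f_x;f_y)\ge p\ln\frac p{\alpha\kappa}-p\ge p .
$$

Also $H(f_x)\le\alpha\ln(e/\alpha)+\kappa\ln(e/\kappa)$. If $\alpha\ge1/z$, it follows that

$$
9K\alpha\sqrt z\le2\big(\alpha+K/\sqrt z\big)\ln(ez).
$$

In either case $\alpha\le\ln(ez)/z$ for large $z$. So $x$ fails to be well placed at $i$ with probability at most $5\tau^2/z$.

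Now fix $x$ and $i$. Let $\mathcal E$ be the event that $x$ is well placed at all integers $i'\in[0,t]$ with $|i'-i|\le2\tau+2$. Then $P(\mathcal E^c)=O(\tau^3/z)$, uniformly in $i$ and $t$.

**Step 2: passage to the cavity run.** Suppose that $\mathcal E$ occurs and that $x$ does not fire in $(s,t')\subset[i-2\tau,i+1+\tau]\cap[0,t]$. The true process then agrees with the cavity run before $t'$. We may use type I if a spell of $x$ begins at $s$, and type II if $t'-s\ge\tau$.

Let $v\in(t'-\ell,t']$ lie in $J_{i'}$. The life of a token present on $xy$ at $v$ is contained in the spell of $y$ containing $v$. If $y$ is not exceptional at $i'$, that token is unread and lives at most $\tau$. Such a token exists also in type II, because $y$ has fired during the preceding time $\tau$.

Hence every such $v$ is regular. As $x$ does not fire, $F$ occurs.

**Step 3: long spells.** If a spell of $x$ meeting $J_i$ begins before $i-2\tau$, then $x$ is silent in $(i-2\tau,i)$. By Eq. (6) for type II, this occurs together with $\mathcal E$ with probability at most $2e^{-\tau/4}$.

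Any other such spell begins at some $s\in[i-2\tau,i+1)$, where $s=0$ or $s$ is a ring of $x$. If its length exceeds a number $g\le\tau$, then $x$ is silent until $t'=\max(s+g,i)$. We apply Eq. (6) for type I and sum over $s$. The sum over Poisson rings becomes an integral over $ds$ by the Mecke formula. Including the term $s=0$ and the previous case,

$$
P(L_x(i)>g,\ \mathcal E)\le4e^{-g/4}+\int_{-\infty}^{i+1}2e^{-\max(g,\,i-s)/4}\,ds=(2g+14)e^{-g/4}.
$$

The right side has integral $88$ over $g\ge0$. For large $z$ we conclude that

$$
\langle\min(L_x(i),\tau)\rangle\le90,\qquad P(L_x(i)>\tau-1)=O(\tau^3/z). \tag{10}
$$

**Step 4: close rings.** Suppose a spell of length at most $\tau$ meets $J_i$, begins at $s$ and has a close ring at $v$. Then $x$ is silent in $(s,t')$, with $t'=\max(v,i)$.

We apply Eq. (7) and integrate over both rings. Adding the ring at $v$ does not alter the cavity run, and we impose $F$ only on the other rings. With

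$$
\phi(w)=\int_0^\infty e^{-\max(q,w)/4}\,dq=(w^++4)e^{-w^+/4}\le4 ,
$$

the probability that this occurs together with $\mathcal E$ is at most

$$
\frac{C_0}{\sqrt z}\Big[\phi(i)+\int_{-1}^\infty\phi(w)\,dw\Big]\le\frac{40C_0}{\sqrt z}. \tag{11}
$$

Here $w=i-s$, and the term $\phi(i)$ accounts for $s=0$.

**Step 5: closing the induction.** Move the horizon to $t+1/z$. With probability at least $1-1/z$, the clock of $x$ does not ring in the added interval, and the only change is that its last spell grows by $1/z$. In that case $x$ can be exceptional at $i$ only if, at the old horizon, a spell meeting $J_{\min(i,t)}$ was longer than $\tau-1$ or contained a close ring.

By Eqs. (10) and (11), the two quantities in Eq. (9) are now at most

$$
40C_0/\sqrt z+O(\tau^3/z)\qquad\text{and}\qquad90+(1+\tau)/z .
$$

So Eq. (9) holds at the new horizon, provided $z$ exceeds a constant independent of $t$. Consequently Eq. (10) holds at arbitrarily large horizons.

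Finally, take $\tau\ge180$ and a horizon beyond $t_0+180$. If $x$ does not fire in $(t_0,t_0+180)$, then $\min(L_x(t_0),\tau)\ge180$. By Eq. (10) and Markov's inequality, this has probability at most $\frac12$. The mean number of firings in that interval is therefore at least $\frac12$, which is Theorem 1(ii). ∎
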